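\documentclass[11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
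\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tor}{\mathrm{tor}}

\begin{document}

\title[Submodules of finite index and the Cassels--Tate pairing]{The Cassels--Tate pairing and $\Lambda$-submodules of finite index of anticyclotomic signed Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with $a_p(E)=0$ at an odd prime $p$ of good reduction, and let $K$ be an imaginary quadratic field in which $p$ and the bad primes split. A theorem of Hatley--Lei--Vigni asserts that, under a hypothesis called (mod $p$), the anticyclotomic plus and minus Selmer groups of $E$ have no proper $\Lambda$-submodule of finite index. We give a short proof, based on the Cassels--Tate pairing, under a condition that we also show to be necessary. This condition is satisfied when (mod $p$) is understood as in later work of Longo--Ray--Vigni. If the hypothesis is instead read literally, the theorem is false, and we give a counterexample.
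\end{abstract}

\maketitle

\section{Introduction}

Characteristic ideals do not detect finite modules. To extract exact information from a Selmer group over a $\Zp$-extension, one therefore wants to know that it has no proper submodule of finite index over the Iwasawa algebra $\Lambda$. For cotorsion Selmer groups, results of this type were proved by Greenberg (\cite{Gr}) and, by means of the Cassels--Tate pairing, by Hachimori--Matsuno (\cite{HM}).

Anticyclotomic Selmer groups are not cotorsion under the Heegner hypothesis. Bertolini treated them at ordinary primes in \cite{Ber}, by relating the question to universal norms. In \cite{HLV}, Hatley, Lei and Vigni adapted his method to the plus and minus Selmer groups of Kobayashi (\cite{Kob}) at split supersingular primes, and Longo, Ray and Vigni followed the same route in \cite{LRV} to include inert primes.

The purpose of this paper is to show that the idea of Hachimori--Matsuno also works in positive corank. It reduces the main theorem of \cite{HLV} to a few lines and shows exactly which hypothesis that theorem requires.

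\subsection{Setup and notation}

Let $E/\Q$ be an elliptic curve of conductor $N$, and let $p\nmid N$ be an odd prime with $a_p(E)=0$. We write $T$ for the $p$-adic Tate module, $V:=T\otimes\Qp$ and $A:=E[p^\infty]$. Let $K$ be an imaginary quadratic field, with anticyclotomic $\Zp$-extension $K_\infty=\bigcup_nK_n$. As in \cite{HLV}, we always assume that $p=\p\p^c$ splits in $K$ and that $\p$, $\p^c$ are totally ramified in $K_\infty$.

The following objects of \cite{HLV} are recalled in Sections \ref{sec:selmer} and \ref{sec:heegner}: the universal norms $US_p^\pm(E/K)$, and the Heegner, Mordell--Weil and Selmer modules
\[
\cE_\infty^\pm\subset\HH_\infty^\pm\subset\Sel_{p^\infty}^\pm(E/K_\infty).
\]
With $\Gamma_n:=\Gal(K_\infty/K_n)$, one puts
\[
\fE_n^\pm:=(\cE_\infty^\pm)^{\Gamma_n}[p],\qquad
\HH_n^\pm:=(\HH_\infty^\pm)^{\Gamma_n},\qquad
\sha_p^\pm(E/K_n):=\Sel_{p^\infty}^\pm(E/K_n)[p]\big/\HH_n^\pm[p].
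\]

\subsection{Hypotheses}

We fix a sign $\pm$ and work under three assumptions.
\begin{itemize}[leftmargin=2cm]
\item[\textbf{(Heeg)}] All prime factors of $Np$ split in $K$.
\item[\textbf{(Tam)}] The Tamagawa numbers of $E/\Q$ are prime to $p$.
\item[\textbf{(NV)}] $\cE_\infty^\pm\neq0$.
\end{itemize}
The last two are implied by the hypothesis used in \cite{HLV}:
\begin{itemize}[leftmargin=2cm]
\item[\textbf{(mod $p$)}] Condition \textbf{(Tam)} holds and, for all $n\ge0$, the norm maps $E(K_{n,v})\to E(K_v)$ with $v\nmid p$ are onto, $\fE_n^\pm\ne0$, and $\sha_p^\pm(E/K_n)\to\sha_p^\pm(E/K_{n+1})$ is injective.
\end{itemize}

\subsection{Main results}

Under \textbf{(Heeg)} and \textbf{(mod $p$)}, it is asserted in \cite[Theorem 5.15]{HLV} that $US_p^\pm(E/K)\simeq\Zp$ and that statement (a) below holds. We prove the following.

\begin{theorem}\label{thm:main}
Assume \textbf{(Heeg)}, \textbf{(Tam)} and \textbf{(NV)}. Then $US_p^\pm(E/K)\simeq\Zp$, and the following are equivalent:
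\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sel_{p^\infty}^\pm(E/K_\infty)$ has no proper $\Lambda$-submodule of finite index;
\item $\HH_n^\pm$ lies in the maximal divisible subgroup of $\Sel_{p^\infty}^\pm(E/K_n)$ for infinitely many $n$;
\item $\Sel_{p^\infty}^\pm(E/K_\infty)$ contains a cofree $\Lambda$-module of corank one.
\end{enumerate}
These statements are true in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the Heegner point $z_0\in E(K)$ is not divisible by $p$;
\item $\HH_n^\pm$ is divisible for infinitely many $n$;
\item $\cE_\infty^\pm$ is cofree over $\Lambda$.
\end{enumerate}
\end{theorem}

The relation with \textbf{(mod $p$)} requires care. In the introduction to \cite{LRV}, the condition $\fE_0^\pm\ne0$ of \cite{HLV} is taken to mean that the Heegner point is nonzero modulo $p$. With this meaning, the theorem of \cite{HLV} is case (i). Alternatively, one may form the Shafarevich--Tate groups with the divisible part of $\HH_n^\pm$, by analogy with the classical ones; the theorem then follows from case (ii), as explained in Remark \ref{rem:literal}.

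With the definitions exactly as printed, however, \textbf{(mod $p$)} amounts to no more than \textbf{(Tam)} and \textbf{(NV)}. We do not prove (a) under this literal reading, because it is false.

\begin{theorem}\label{thm:example}
Let $E$ be the curve $43y^2=x^3-x$, let $p=3$ and let $K=\Q(\sqrt{-6143})$. The standing assumptions, \textbf{(Heeg)} and \textbf{(mod $p$)} hold for both signs. For at least one sign, $\Sel_{p^\infty}^\pm(E/K_\infty)$ has a proper $\Lambda$-submodule of finite index.
\end{theorem}

Thus Theorem \ref{thm:main} establishes \cite[Theorem 5.15]{HLV} in every case in which it is true. The argument in \cite{HLV} uses both (ii) and (iii), and neither follows from the literal hypothesis. Property (ii) enters through the equality $T\HH_n^\pm/pT\HH_n^\pm=\HH_n^\pm[p]$ in the proof of Theorem 5.15. Property (iii) is Proposition 4.5 there, whose proof takes the Pontryagin dual of a cyclic module to be cyclic.

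\subsection{Comparison with earlier proofs}

We share three preliminaries with \cite{HLV}: Kim's description of the local conditions, the control theorem, and the fact that the Selmer group has corank one. In Sections \ref{sec:selmer} and \ref{sec:heegner} we derive them from \cite{Gr}, \cite{IP} and \cite{Nek}, so that no result of \cite{HLV} is used. Given these and Flach's form of the Cassels--Tate pairing, the proof of (a) consists of Lemma \ref{lem:stable} and Proposition \ref{prop:key}. It replaces the admissible primes and the freeness theorem for admissible classes, the pairings on Tate cohomology and on universal norms, and the construction and lifting of free modules of Heegner classes in \cite[\S5]{HLV}.

In case (i), it is observed in \cite{LRV} that one can instead quote a theorem of Matar (\cite{Mat}), by which the dual Selmer group is itself free of rank one. That result rests on Kolyvagin's exact bound and is confined to curves whose $p$-Selmer group over $K$ is cyclic. Our proof needs the Euler system only to compute a corank.

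\section{The Iwasawa algebra}

Set $G_n:=\Gal(K_n/K)$ and $\Lambda:=\varprojlim_n\Zp[G_n]$. Choose a topological generator $\gamma$ of $\Gamma_0$, and let $\m:=(p,\gamma-1)$. We say that $n$ has \emph{sign $\pm$} if $(-1)^n=\pm1$, and we put
\[
\omega_n:=\gamma^{p^n}-1,\qquad
\nu_n:=\omega_n/\omega_{n-1}\in\m,\qquad
\omega_n^\pm:=\omega_0\prod_{\substack{1\le k\le n\\ k\text{ of sign }\pm}}\nu_k .
\]
The idempotent $e_n:=1-\nu_n/p$, with $e_0:=1$, cuts out the factor $\Qp(\mu_{p^n})$ of $\Qp[G_n]$.

For a discrete $\Lambda$-module $M$, we denote by $M^\vee$ its Pontryagin dual, by $M_\dv$ its maximal divisible subgroup and by $T_pM$ its Tate module, and we set $V_pM:=T_pM\otimes\Qp$. Suppose that $M^\vee$ is finitely generated. Then $M$ has no proper submodule of finite index if and only if $M=\m M$. By the structure theorem, $M_\dv$ has finite $\Zp$-corank if $M$ is cotorsion, and in general
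\begin{equation}\label{eq:corank}
\operatorname{corank}_\Lambda M=\dim_{\Qp(\mu_{p^n})}e_nV_p(M^{\Gamma_n})\qquad\text{for }n\gg0.
\end{equation}
Note also that $(\Lambda^\vee)^{\Gamma_n}=\Zp[G_n]^\vee$ is divisible.

\begin{lemma}\label{lem:cofree}
If $M$ is an increasing union of submodules isomorphic to $(\Lambda/\omega_n^\pm)\otimes\Qp/\Zp$, with $n\to\infty$, then $M\simeq\Lambda^\vee$.
\end{lemma}

\begin{proof}
The $\m$-torsion of each submodule has order $p$, being generated by $(\omega_n^\pm/\omega_0)\otimes p^{-1}$. Hence $M[\m]$ has order $p$, and $M^\vee$ is cyclic by Nakayama's lemma. Its annihilator is $\bigcap_n\omega_n^\pm\Lambda=0$.
\end{proof}

\section{Selmer groups, control and duality}\label{sec:selmer}

Hypotheses \textbf{(Heeg)} and \textbf{(Tam)} are in force from now on.

\subsection{Local conditions at $p$}

Let $v\mid p$. Since $E(\Qp)[p]=0$ and $\Gamma_0$ is pro-$p$, the curve $E$ has no $p$-torsion over $K_{\infty,v}$ or $K_\infty$. Restriction therefore gives identifications
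\begin{equation}\label{eq:infres}
H^1(K_n,A)=H^1(K_\infty,A)^{\Gamma_n},\qquad H^1(K_{n,v},A)=H^1(K_{\infty,v},A)^{\Gamma_n},
\end{equation}
under which corestriction from level $n+1$ to level $n$ is multiplication by $\nu_{n+1}$.

Let $\hat E$ be the formal group of $E$. The group $\hat E^\pm(K_{n,v})$ consists of the $P\in\hat E(K_{n,v})$ whose trace to level $m+1$ is defined at level $m$, for all $m<n$ of sign $\pm$; equivalently, it is the kernel of $\omega_n^\pm$. The description of $\hat E(K_{n,v})$ by Iovita--Pollack (\cite[\S4]{IP}, especially Theorem 4.5 and Proposition 4.11) gives $\hat E^\pm(K_{n,v})\simeq\Lambda/\omega_n^\pm$ and an exact sequence of free $\Zp$-modules
\begin{equation}\label{eq:IP}
0\longrightarrow\hat E(K_v)\longrightarrow\hat E^+(K_{n,v})\oplus\hat E^-(K_{n,v})\longrightarrow\hat E(K_{n,v})\longrightarrow0 .
\end{equation}
Using the Kummer map, put
\[
\HH_v^\pm:=\bigcup_n\hat E^\pm(K_{n,v})\otimes\Qp/\Zp\subset H^1(K_{\infty,v},A),\qquad
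\HH_{n,v}^\pm:=(\HH_v^\pm)^{\Gamma_n},
\]
and $W_{n,v}:=V_p\HH_{n,v}^\pm\subset H^1(K_{n,v},V)$. The next lemma is essentially due to Kim (\cite[Propositions 3.13 and 3.15]{Kim}); we include a proof that covers both signs.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\HH_{n,v}^\pm$ is the image of $W_{n,v}$ in $H^1(K_{n,v},A)$.
\item If $n$ has sign $\pm$, then $e_nW_{n,v}=e_n\bigl(\hat E(K_{n,v})\otimes\Qp\bigr)$.
\item $W_{n,v}$ is its own orthogonal complement under the local Tate pairing.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cofree}, $\HH_v^\pm\simeq\Lambda^\vee$. So $\HH_{n,v}^\pm$ is divisible, which is (a), and the modules $T_p\HH_{n,v}^\pm\simeq\Zp[G_n]$ have generators $h_n$ compatible under corestriction. Both sides of (b) are lines over $\Qp(\mu_{p^n})$ containing $e_n\hat E^\pm(K_{n,v})\neq0$, so they agree.

The elements $\sum_{\sigma\in G_n}(h_n,\sigma h_n)\sigma\in\Zp[G_n]$ formed with the Tate pairing are compatible, and so define $\theta\in\Lambda$. Local points pair trivially with one another, so (b) shows that $\nu_n\mid\theta$ for all $n\geq1$ of sign $\pm$. Thus $\theta=0$ and every $W_{n,v}$ is isotropic. Its dimension $p^n$ is half that of $H^1(K_{n,v},V)$.
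\end{proof}

\subsection{The control theorem}

The group $S_n:=\Sel_{p^\infty}^\pm(E/K_n)$ consists of the classes in $H^1(K_n,A)$ that vanish at all $v\nmid p$ and lie in $\HH_{n,v}^\pm$ at $v\mid p$. It is cofinitely generated over $\Zp$, and $S_0=\Sel_{p^\infty}(E/K)$ because $\HH^\pm_{0,v}\simeq\Qp/\Zp$ contains $\hat E(K_v)\otimes\Qp/\Zp$. We set
\[
S:=\Sel_{p^\infty}^\pm(E/K_\infty)=\bigcup_nS_n,\qquad X:=S^\vee,\qquad D_n:=(S_n)_\dv,\qquad D:=\bigcup_nD_n,
\]
and $US_p^\pm(E/K):=\bigcap_n\operatorname{cores}_{K_n/K}(T_pS_n)$.

\begin{lemma}\label{lem:control}
For $v\nmid p$ and $w\mid v$, the map $H^1(K_{n,v},A)\to H^1(K_{\infty,w},A)$ is injective. Consequently $S_n=S^{\Gamma_n}$, and $X$ is finitely generated over $\Lambda$.
\end{lemma}

\begin{proof}
The order of the kernel divides the $p$-part of the Tamagawa number of $E/K_{n,v}$ (\cite[Lemma 3.3]{Gr} and the discussion after it). For $v\mid\ell\mid N$, the extension $K_{n,v}/\Q_\ell$ is unramified of $p$-power degree, so this $p$-part is trivial by \textbf{(Tam)}. The rest follows from \eqref{eq:infres} and Nakayama's lemma.
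\end{proof}

\subsection{The Cassels--Tate pairing}

We recall Flach's theorem (\cite{Fl}). Let $M$ be a free $\Zp$-module of finite rank with a continuous $G_K$-action, unramified almost everywhere, and with a perfect alternating equivariant pairing into $\Zp(1)$. For each place $v$, let $W_v\subset H^1(K_v,M\otimes\Qp)$ be a subspace that is its own orthogonal complement, and that is the unramified subspace for almost all $v$. The images of the $W_v$ define a Selmer group in $H^1(K,M\otimes\Qp/\Zp)$. Then the quotient of this group by its maximal divisible subgroup carries a perfect $\Qp/\Zp$-valued pairing. The pairing is natural: adjoint homomorphisms of Galois modules that respect the local conditions induce adjoint maps (see also \cite[Theorem 1.3]{MS}).

\begin{proposition}\label{prop:CT}
The finite groups $S_n/D_n$ carry perfect $G_n$-invariant pairings $\langle\cdot,\cdot\rangle_n$ such that
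\[
\langle s,t\rangle_{n+1}=\langle\nu_{n+1}s,t\rangle_n\qquad\text{for all }s\in S_{n+1},\ t\in S_n.
\]
\end{proposition}

\begin{proof}
Take $M=T\otimes\Zp[G_n]$, with the Weil pairing on $T$ and with $G_n$ as an orthonormal basis of $\Zp[G_n]$. Via Shapiro's lemma, use the conditions $W_{n,v}$ at $v\mid p$; at the other places $H^1(K_{n,v},V)=0$. By Lemma \ref{lem:local}, Flach's theorem applies and the Selmer group is $S_n$. The adjoint of $\sigma\in G_n$ is $\sigma^{-1}$. The projection $\Zp[G_{n+1}]\to\Zp[G_n]$, which induces corestriction, is adjoint to the norm map $\Zp[G_n]\to\Zp[G_{n+1}]$, which induces restriction.
\end{proof}

\section{Heegner points and coranks}\label{sec:heegner}

Define $E^\pm(K_n)\subset E(K_n)$ by the same trace conditions as in the local case, and set
\[
\HH_\infty^\pm:=\bigcup_nE^\pm(K_n)\otimes\Qp/\Zp\subset D.
\]
Let $z_n\in E(K_n)$ be the traces of a compatible family of Heegner points of conductor $p^{n+1}$. We regard them in the torsion-free modules $E(K_n)\otimes\Zp$, where they satisfy
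\begin{equation}\label{eq:trace}
\nu_nz_n=-z_{n-2}\quad(n\ge2),\qquad \nu_1z_1=\tfrac{p-1}{2}\,z_0
\end{equation}
(\cite[\S3.1]{PR}, \cite[\S4.2]{LV}). Modulo torsion, $z_0$ is a nonzero rational multiple of the classical Heegner point over $K$. If $n$ has sign $\pm$, then $z_n\in E^\pm(K_n)$. The $\Lambda$-module $\cE_\infty^\pm$ is generated by the groups $z_n\otimes\Qp/\Zp$ for these $n$, so \textbf{(NV)} says that one of these points has infinite order.

We use Nekov\'a\v r's version of Kolyvagin's theorem (\cite[Theorem 3.2]{Nek}):
\begin{equation}\label{eq:Nek}
e_nz_n\neq0\quad\Longrightarrow\quad\dim_{\Qp(\mu_{p^n})}e_nV_p\Sel_{p^\infty}(E/K_n)=1 .
\end{equation}
Its hypothesis is that $E$ has no complex multiplication by a quadratic subfield of $K_n$. This holds because the only such subfield is $K$, in which the supersingular prime $p$ splits.

For $p\ge5$ and surjective Galois image, the following result is in \cite{LV}.

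\begin{proposition}\label{prop:corank}
Under \textbf{(NV)}, both $S$ and $\HH_\infty^\pm$ have $\Lambda$-corank one.
\end{proposition}

\begin{proof}
All indices in this proof have sign $\pm$. By \textbf{(NV)} and \eqref{eq:trace}, $z_k\ne0$ for all large $k$. Suppose that $e_nz_n=0$, that is, $pz_n=-z_{n-2}$, for all large $n$. For large $k$ we then have $z_k=(-p)^jz_{k+2j}$ for all $j$. This forces $z_{k+2j}$ to be fixed by $\Gamma_k$, so $z_k$ is infinitely divisible in $E(K_k)\otimes\Zp$, which is absurd.

Hence $e_nz_n\ne0$ for infinitely many $n$. For these $n$, Lemma \ref{lem:local}(b) gives
\[
0\ne e_nV_p\HH_n^\pm\subset e_nV_pS_n=e_nV_p\Sel_{p^\infty}(E/K_n),
\]
and we conclude by \eqref{eq:Nek} and \eqref{eq:corank}.
\end{proof}

\section{On $\Lambda$-submodules of finite index}

\subsection{A criterion}

The heart of the paper is the following pair of observations.

\begin{lemma}\label{lem:stable}
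Let $H\subset S$ be a $\Lambda$-submodule with $S/H$ cotorsion. There is an integer $k$ such that $D\cap S_n\subset H^{\Gamma_n}+D_k$ for all $n\ge k$.
\end{lemma}

\begin{proof}
The images of the $D_n$ in $S/H$ form an increasing chain of divisible groups of bounded corank. The chain stabilizes, so $D\subset H+D_k$ for some $k$. Take $\Gamma_n$-invariants, noting that $\Gamma_n$ fixes $D_k$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $H\subset S$ be a $\Lambda$-submodule with $S/H$ cotorsion. If $H^{\Gamma_n}\subset D_n$ for infinitely many $n$, then $S=\m S$.
\end{proposition}

\begin{proof}
For any large such $n$, Lemma \ref{lem:stable} gives $D\cap S_n=D_n$, so $S_n/D_n\to S_{n+1}/D_{n+1}$ is injective. By Proposition \ref{prop:CT}, its adjoint $\nu_{n+1}$ is surjective. Therefore
\[
S_n=D_n+\nu_{n+1}S_{n+1}=pD_n+\nu_{n+1}S_{n+1}\subset\m S,
\]
and these groups $S_n$ exhaust $S$.
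\end{proof}

\subsection{The converse}

The next result is needed only to show that our conditions are necessary.

\begin{proposition}\label{prop:converse}
If $S$ has corank one and $S=\m S$, then $X/X_\tor\simeq\Lambda$.
\end{proposition}

\begin{proof}
Put $B:=(X/X_\tor)^\vee\subset S$. Since $X/X_\tor$ is isomorphic to an ideal of finite index in $\Lambda$, there is a surjection $\pi:\Lambda^\vee\to B$ with finite kernel $C$. It suffices to show that every $c\in C[\m]$ is zero.

Choose $u_n\in\Lambda^\vee$ with $\omega_0u_0=c$ and $\nu_{n+1}u_{n+1}=u_n$. Then $\omega_nu_n=c$, so $b_n:=\pi(u_n)$ lies in $S_n$. Moreover $\m u_n$ lies in the divisible group $L_n:=(\Lambda^\vee)^{\Gamma_n}$, so $\m b_n\subset D_n$. By Proposition \ref{prop:CT}, the characters $\langle b_n,\cdot\rangle_n$ glue to a character of $S$ that kills $\m S=S$. Hence $b_n\in D_n$ for all $n$.

Take $k$ as in Lemma \ref{lem:stable} for $H=B$, and let $n\ge k$. The group $\pi(L_n)$ has finite index in $B^{\Gamma_n}$ and $D_n$ is divisible, so $D_n\subset\pi(L_n)+D_k$. Thus $\pi(u_n-l)\in D_k$ for some $l\in L_n$, and $\omega_k(u_n-l)\in C$. It follows that
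\[
c=\omega_n(u_n-l)\in(\omega_n/\omega_k)C\subset\m^{n-k}C,
\]
which vanishes for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:corank}, $S$ has corank one and $S/\HH_\infty^\pm$ is cotorsion. So (b)$\Rightarrow$(a) is Proposition \ref{prop:key} with $H=\HH_\infty^\pm$, and (a)$\Rightarrow$(c) is Proposition \ref{prop:converse}. If $H\subset S$ is cofree of corank one, then $H^{\Gamma_n}$ is divisible, and Lemma \ref{lem:stable} gives $\HH_n^\pm\subset D\cap S_n=D_n$ for large $n$. This is (c)$\Rightarrow$(b).

Clearly (ii) implies (b), and (iii) together with \textbf{(NV)} implies (c). Assume (i), and let $n$ have sign $\pm$. By \eqref{eq:trace}, $(\omega_n^\pm/\omega_0)z_n$ is a unit multiple of $z_0$. The map
\[
(\Lambda/\omega_n^\pm)\otimes\Qp/\Zp\longrightarrow S,\qquad\lambda\otimes a\longmapsto\lambda z_n\otimes a
\]
is therefore well defined and injective on $\m$-torsion, hence injective. The images increase with $n$, and their union $\cE^\pm_\infty$ is cofree by Lemma \ref{lem:cofree}. So (i) implies (iii).

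For the universal norms we argue as Perrin-Riou does in \cite{PR}. By Lemma \ref{lem:control},
\[
T_pS_n=\Hom_{\Zp}(X/\omega_nX,\Zp)\simeq\Hom_\Lambda(X,\Lambda/\omega_n),
\]
and corestriction corresponds to reduction. By compactness, $US_p^\pm(E/K)$ is the image of $Y:=\Hom_\Lambda(X,\Lambda)$ in $\Hom_\Lambda(X,\Lambda/\omega_0)$, which is $Y/\omega_0Y$. As $Y$ is reflexive of rank one, it is isomorphic to $\Lambda$, and $US_p^\pm(E/K)\simeq\Zp$. \qed

\begin{remark}\label{rem:literal}
Read literally, \textbf{(mod $p$)} follows from \textbf{(Tam)} and \textbf{(NV)}. First, $\fE_n^\pm$ contains $\cE_\infty^\pm[\m]\ne0$. Next, $\HH_{n+1}^\pm\cap S_n=\HH_n^\pm$ by definition, which gives the injectivity on $\sha_p^\pm$. Finally, for $v\nmid p$ the norm map is onto on identity components by Lang's theorem, so its cokernel is a $p$-group of order dividing the Tamagawa number.

Suppose instead that the groups $S_n[p]/(\HH_n^\pm)_\dv[p]$ have injective transition maps. Since $\HH_\infty^\pm=\bigcup_m(\HH_m^\pm)_\dv$, we get $\HH_n^\pm[p]=(\HH_n^\pm)_\dv[p]$. Then every $\HH_n^\pm$ is divisible, and we are in case (ii).
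\end{remark}

\begin{remark}
The comparison of $\lambda$-invariants in \cite[Theorem 6.3]{HLV} involves a term $c_\pm(E)$, which measures the failure of $X/X_\tor$ to be free. By Proposition \ref{prop:converse}, this term is zero whenever (a) holds.
\end{remark}

\section{An application: a Selmer group with a finite quotient}

\subsection{Comparing the two signs}

We first show that (a) can be incompatible for the two signs.

\begin{proposition}\label{prop:signs}
Suppose that $z_0$ has infinite order, that some $P\in E(K)$ is not divisible by $p$ in $E(K_\p)$, and that the localization map
\begin{equation}\label{eq:loc}
\Sel_p(E/K)\longrightarrow E(K_\p)/p\oplus E(K_{\p^c})/p
\end{equation}
is onto. Then statement \textup{(a)} of Theorem \ref{thm:main} fails for at least one sign.
\end{proposition}

\begin{proof}
By \eqref{eq:trace}, \textbf{(NV)} holds for both signs. If (a) holds for both, there are submodules $B^\pm\simeq\Lambda^\vee$ of $\Sel^\pm_{p^\infty}(E/K_\infty)$. By \eqref{eq:Nek}, $\Sel_{p^\infty}(E/K)$ has corank one, so its divisible subgroups $(B^\pm)^{\Gamma_0}$ both equal $E(K)\otimes\Qp/\Zp$. As $\gamma-1$ is onto on $\Lambda^\vee[p]$, there are $s^\pm\in B^\pm[p]$ with
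\[
(\gamma-1)s^+=(\gamma-1)s^-=P\otimes p^{-1}.
\]
Thus $t:=s^+-s^-$ lies in $H^1(K,A)[p]=H^1(K,E[p])$.

For $v\nmid p$, the class $t_v$ dies in $H^1(K_v,A)$ by Lemma \ref{lem:control}, so it lies in $E(K_v)/p$. By global reciprocity, $(t_\p,t_{\p^c})$ is orthogonal to the image of \eqref{eq:loc}. Local duality now gives $t_\p\in E(K_\p)/p\subset\HH_\p^-$, and hence $s_\p^+\in\HH_\p^+\cap\HH_\p^-$. Tensoring \eqref{eq:IP} with $\Qp/\Zp$ shows that this intersection is $\hat E(K_\p)\otimes\Qp/\Zp$, which $\gamma$ fixes. So $P\otimes p^{-1}$ vanishes at $\p$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

Write $E_d$ for the curve $dy^2=x^3-x$, so that $E=E_{43}$. By Remark \ref{rem:literal}, it is enough to check the standing assumptions and those of Proposition \ref{prop:signs}.

\subsubsection*{The standing assumptions}
The curve $E$ has $a_3(E)=0$ and bad reduction only at $2$ and $43$, of types $\mathrm{III}$ and $\mathrm{I}_0^*$. Its component groups are therefore $2$-groups. The prime $6143$ satisfies $-6143\equiv1\pmod{24}$ and $-6143\equiv7^2\pmod{43}$, so $2$, $3$ and $43$ split in $K$. The reduced forms $(a,b,c)$ of discriminant $-6143$ have $|b|=1,5,7,11,17,25,31$, and there are respectively $19,2,8,6,2,2,2$ of them. The class number is thus $41$. It is prime to $3$, so the primes above $3$ are totally ramified in $K_\infty$.

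\subsubsection*{The Heegner point}
If $q\equiv3$ and $q'\equiv7\pmod 8$ are primes, then $L(E_q,s)$ and $L(E_{qq'},s)$ vanish at $s=1$ to order $0$ and $1$, respectively. This is a special case of \cite[Theorems 1.1 and 1.2]{TYZ}: the relevant sums reduce to $h(-q)$ and $h(-q)h(-q')$, and these class numbers are odd. Hence $L(E/K,s)=L(E_{43},s)L(E_{43\cdot6143},s)$ has a simple zero, and $z_0$ has infinite order by the Gross--Zagier formula (\cite{GZ}).

\subsubsection*{The point $P$}
Since $6192=43\cdot12^2$, $6192-49=6143$ and $6192+49=79^2$, we have
\[
P:=\Bigl(-\frac{6192}{49},\ \frac{948}{343}\sqrt{-6143}\Bigr)\in E(K).
\]
The point $P+(0,0)$ has abscissa $49/6192$, of $3$-adic valuation $-2$, so it generates $\hat E(3\Z_3)$ topologically. As $E(\Q_3)=\hat E(3\Z_3)\times E[2]$, it follows that $P\notin3E(K_\p)$.

Complex conjugation negates $P$. So the image of $P$ under \eqref{eq:loc} spans the antidiagonal in $(E(\Q_3)/3)^2\simeq\F_3^2$. It remains to find a class in $\Sel_3(E/\Q)$ that is nonzero at $3$, for its image will span the diagonal.

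\subsubsection*{A Selmer class over $\Q$}
We take this class from a $3$-congruent curve, following the visibility method of Cremona--Mazur (\cite{CM}). The Hessian of the cubic $U=43y^2z-x^3+xz^2$ is proportional to $U'=129xy^2-3x^2z-z^3$. The substitution $\xi=6-22x/(z+3x)$, $\eta=11y/(z+3x)$ transforms $U+U'=0$ into
\[
F:\quad86\,\eta^2=\xi^3+2\xi+14 .
\]
Smooth members of the pencil spanned by $U$ and $U'$ have the same nine flexes, on which the group law with origin $(0:1:0)$ is determined by collinearity. Thus $F[3]\simeq E[3]$ as Galois modules. Let $\kappa\in H^1(\Q,E[3])$ be the Kummer class of $Q:=(4,1)\in F(\Q)$.

The cubic in $\xi$ has discriminant $-4\cdot11^3$, so $F$ has good reduction outside $\{2,11,43\}$. We check the local conditions on $\kappa$.
\begin{itemize}
\item For $\ell\in\{2,43\}$, the reduction types give $E(\Q_\ell)[3]=0$, so $H^1(\Q_\ell,E[3])=0$.
\item For $\ell\notin\{2,3,43\}$, including $\ell=11$, the point $Q$ has nonsingular reduction. It is then divisible by $3$ over $\Q_\ell^{\mathrm{ur}}$. So $\kappa_\ell$ is unramified, and lies in $E(\Q_\ell)/3$.
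\item At $3$ both curves have good reduction, so each Kummer image is the flat $H^1$ of a finite flat model of $E[3]$ over $\Z_3$. This model is unique by Raynaud's theorem (\cite{Ray}), so the two images agree.
\end{itemize}
Therefore $\kappa\in\Sel_3(E/\Q)$.

Finally, $F$ has $7$ points over $\F_3$. If $Q$ were in $3F(\Q_3)$, we would have $7Q\in3\hat F(3\Z_3)=\hat F(9\Z_3)$, and so $8Q\equiv Q\pmod9$. But the duplication formula
\[
\xi\longmapsto\frac{\xi^4-4\xi^2-112\xi+4}{4(\xi^3+2\xi+14)}
\]
gives $4\mapsto0\mapsto2\mapsto1$ modulo $9$. Hence $\kappa$ is nonzero at $3$, and \eqref{eq:loc} is onto. \qed

\begin{remark}
We do not determine which sign fails. The example has $p=3$ and complex multiplication, both of which are allowed in \cite{HLV} but excluded in \cite{LRV}. They were chosen to permit verification by hand, and Proposition \ref{prop:signs} requires neither.
\end{remark}

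\end{document}
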